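# OPTIMAL SECOND EIGENVALUES FOR SCHRÖDINGER OPERATORS DEPENDING ON CURVATURE, ON SURFACES OF ARBITRARY TOPOLOGY

Claude

*Autonomous unpublished manuscript*

## Abstract

We maximize the second eigenvalue of the Laplacian penalized by a nonnegative quadratic function of the curvature. The competition is among closed surfaces of given area, with no restriction on topology, orientability or codimension. We find exactly for which potentials the round sphere is a maximizer. As the potential weakens, the maximizer jumps to the Veronese projective plane and then to the equilateral torus, at explicit critical couplings. The effective potential of a thin quantum layer sits exactly at the first transition.

We also locate a further critical coupling, below which the supremum is infinite.

## I. Introduction

A quantum particle confined near a surface, or an interface in a reaction–diffusion system, is governed by a Laplacian with a potential quadratic in the curvature. Exner, Harrell and Loss [ExHaLo] asked when round geometry optimizes the spectrum of such an operator, and what becomes of the optimizer when it does not. For the lowest eigenvalue on closed curves, the critical coupling was recently found by Suragan [Sur]. Here we treat the second eigenvalue on surfaces, where the topology is one of the unknowns.

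Throughout, $M$ is a closed connected surface, smoothly immersed by a map $x$ into some $R^N$. Its area is $|M|$, its Euler characteristic is $\chi$, its Gauss curvature is $K$, and its mean curvature vector is $h=\frac12\Delta x$. We consider
$$
H(\alpha,\beta):=-\Delta-q,\qquad q:=\alpha\,(|h|^2-K)+\beta\,|h|^2,\qquad \alpha,\beta\ge 0,
$$
with eigenvalues $\lambda_1<\lambda_2\le\dots$. The product $\lambda_2|M|$ is scale invariant. In $R^3$,
$$
q=\tfrac{\alpha}{4}(\kappa_1-\kappa_2)^2+\tfrac{\beta}{4}(\kappa_1+\kappa_2)^2
$$
is the general nonnegative symmetric quadratic form in the principal curvatures. The effective Hamiltonian of a thin layer is $H(1,0)$; see [daC] and [ExHaLo], Section III.

The closest earlier results are these:

1. (Hersch [Her].) Among surfaces *of genus zero* and given area, the round metric maximizes the first positive eigenvalue of the Laplacian.

2. (Harrell [Har].) Among surfaces *of genus zero* and given area in $R^3$, the round sphere maximizes $\lambda_2$ for every $\alpha,\beta\ge0$.

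3. (Harrell and Loss [HaLo].) For $H(0,2)$ the restriction on the genus can be dropped.

4. (El Soufi and Ilias [ElIl].) For any potential $q$ and any codimension, $\lambda_2|M|\le\int(2|h|^2-q)$.

Let us write
$$
s:=\alpha+\beta,\qquad W:=\int_M|h|^2 .
$$
By the Gauss–Bonnet theorem, $\int q=sW-2\pi\alpha\chi$. Since $W\ge4\pi$ and $\chi\le2$, item 4 shows that the sphere is a maximizer among all surfaces when $s\ge2$. We therefore assume from now on that $s<2$, a range which contains the thin-layer Hamiltonian. It turns out that the answer depends only on the ratio
$$
\tau:=\frac{\alpha}{2-\alpha-\beta}.
$$

In Section II we find all maximizers for $\tau\ge 5/8$. To do so we must exclude every surface with $\chi<0$, and this takes a bound for the Laplacian which treats orientable and nonorientable surfaces alike. That bound is proved in Section III. In Section IV we show that $\tau=1/8$ separates a finite supremum from an infinite one, and we list what remains open.

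## II. Isoperimetric spectral theorems for spheres, projective planes and tori

Three model surfaces will compete. Each has constant curvature and is a minimal surface in a unit sphere, so that $|h|=1$. Its coordinate functions span the eigenspace of the first positive eigenvalue of the Laplacian, which equals $2$.

| Model | Lies in | Area | $\chi$ | $\lambda_2\lvert M\rvert\,/\,2\pi(2-s)$ |
|---|---|---|---|---|
| Round sphere | $R^3$ | $4\pi$ | 2 | $2+2\tau$ |
| Veronese projective plane | $R^5$ | $6\pi$ | 1 | $3+\tau$ |
| Equilateral torus | $R^6$ | $4\pi^2/\sqrt3$ | 0 | $2\pi/\sqrt3$ |

The torus is $3^{-1/2}(e^{i\theta_1},e^{i\theta_2},e^{i(\theta_1+\theta_2)})$. The last column follows because $q$ is constant, so that $\lambda_2|M|=(2-s)|M|+2\pi\alpha\chi$.

**Theorem 1:** *Suppose that $\tau\ge5/8$.*

*a) Every closed connected immersed surface satisfies*
$$
\lambda_2|M|\le 2\pi(2-s)\,\max\Big\{2+2\tau,\ 3+\tau,\ \frac{2\pi}{\sqrt3}\Big\}.
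$$
*Equality holds if and only if $M$ is similar to a model surface whose term attains the maximum. Thus the unique maximizer is*

- *the round sphere, if $\tau>1$;*
- *the Veronese surface, if $2\pi/\sqrt3-3<\tau<1$;*
- *the equilateral torus, if $5/8\le\tau<2\pi/\sqrt3-3=0.6275\dots$*

*At each of the two transitions there are exactly two maximizers.*

*b) Among orientable surfaces the same statement holds with the term $3+\tau$ omitted. There is then one transition, from the sphere to the torus, at $\tau=\pi/\sqrt3-1=0.8137\dots$*

*Remarks.* The Veronese surface beats the sphere for every $\tau<1$. Together with the case $s\ge2$, this shows that for all $\alpha,\beta\ge0$,
$$
\text{the round sphere is a maximizer}\iff 2\alpha+\beta\ge2 .
$$
One end of the critical segment is the operator $H(0,2)$ of Harrell and Loss. The other end is the thin-layer Hamiltonian, for which the theorem reads
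$$
\lambda_2\big(-\Delta-(|h|^2-K)\big)\le\frac{8\pi}{|M|},
$$
with equality only for the sphere and the Veronese surface.

In particular the sphere is the unique maximizer in $R^3$, whatever the genus. The $j$-th Dirichlet eigenvalue of the layer of thickness $d$ centered on an embedded surface is $\pi^2/d^2+\lambda_j(H(1,0))+o(1)$ as $d\to0$ [KrRaTu]. Hence for any closed surface in $R^3$ other than a round sphere, and all sufficiently small $d$, the first excited level of the layer lies strictly below that of the spherical shell with the same thickness and mid-surface area.

*Proof.* For a metric $g$ on $M$, let $\mu(g)$ be the first positive eigenvalue of the Laplacian. Let $\Lambda(M)$ be the supremum of $\mu(g)\,{\rm Area}(g)$ over smooth metrics. We use the following known values:
$$
\Lambda(S^2)=8\pi,\qquad \Lambda(RP^2)=12\pi,\qquad \Lambda(T^2)=\frac{8\pi^2}{\sqrt3},\qquad \Lambda({\rm Klein\ bottle})<13.4\,\pi . \tag{2.1}
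$$
In the first three cases the supremum is attained only by multiples of the model metrics. These results are due to Hersch [Her], Li and Yau [LiYa], Nadirashvili [Nad], and, for the Klein bottle, [JaNaPo] and [ElGiJa]; see also [CiKaMe].

Write $\lambda=\lambda_2$. We may assume $\lambda>0$, since the asserted bound is positive. Then $V:=q+\lambda$ is positive. Let $g$ be the induced metric and put $\hat g:=Vg$.

The Dirichlet integral is conformally invariant, so $\int(|\nabla f|^2-Vf^2)\,dA$ is the quadratic form both of $H(\alpha,\beta)-\lambda$ and of $-\Delta_{\hat g}-1$. It has index one and a nontrivial kernel. Therefore $\mu(\hat g)=1$, and
$$
S:={\rm Area}(\hat g)=\lambda|M|+sW-2\pi\alpha\chi\le\Lambda(M). \tag{2.2}
$$

We next recall an argument of Li and Yau [LiYa]. Compose $x$ with an inverse stereographic projection and a Möbius transformation of $S^N$. The latter can be chosen so that the resulting conformal immersion $y:M\to S^N$ has mean zero with respect to $\hat g$. Let $g_0$ be the metric induced by $y$, and $h_0$ its mean curvature in $S^N$. The Rayleigh principle and the conformal invariance of $W$ give
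$$
S\le\int|\nabla y|^2\,dA=2\,{\rm Area}(g_0)\le2\int(1+|h_0|^2)\,dA_0=2W. \tag{2.3}
$$
Substituting $W\ge S/2$ into (2.2), we obtain
$$
\frac{\lambda|M|}{2\pi(2-s)}\le\frac{S}{4\pi}+\tau\chi\le\frac{\Lambda(M)}{4\pi}+\tau\chi . \tag{2.4}
$$

For the sphere, the projective plane and the torus, the right side of (2.4) is the corresponding entry in the table. For the Klein bottle it is less than $3.35<2\pi/\sqrt3$. If $\chi\le-1$, then Corollary 3 below and $\tau\ge5/8$ show that it is less than
$$
\frac{17}{4}+\frac58(|\chi|-1)-\tau|\chi|\le\frac{29}{8}=3.625<\frac{2\pi}{\sqrt3}=3.627\dots
$$
This proves the inequalities in a) and b).

Suppose that equality holds. Then $M$ has the topology of a model surface attaining the maximum, and $S=\Lambda(M)$. Since $s>0$, we also have $S=2W$.

Equality in (2.3) means that $y$ is minimal and that $-\Delta y=Vy$. Hence $|\nabla y|^2=V$, that is, $g_0=\hat g/2$. By the uniqueness in (2.1), $g_0$ is the model metric, with constant curvature $K_0$.

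The components of $y$ are first eigenfunctions, so $y=Ay_0$, where $y_0$ is the model immersion and $A$ is linear. Comparing coefficients in $|y|^2=1$, and for the torus also in $|dy|^2=g_0$, gives $A^TA=I$. Thus $y$ is congruent to $y_0$.

Finally, write $g=e^{2u}g_0$. The form $(|h|^2-K)\,dA$ is Möbius invariant, so
$$
(|h|^2-K)\,e^{2u}=1-K_0,\qquad Ke^{2u}=K_0-\Delta_0u .
$$
Since $q=s(|h|^2-K)+\beta K$, the identity $Ve^{2u}=2$ becomes
$$
-\beta\,\Delta_0u+\lambda e^{2u}=2-s+\alpha K_0 .
$$
Evaluating this at a maximum and at a minimum of $u$ shows that $u$ is constant.

Now $x=f\circ y$ for a Möbius map $f$, and every Möbius map satisfies $|f(a)-f(b)|^2=|f'(a)|\,|f'(b)|\,|a-b|^2$. Hence $|x(p)-x(p')|=e^{u}|y(p)-y(p')|$ for all $p,p'\in M$, and $x$ is similar to the model. ∎

## III. A bound for the Laplacian on surfaces of any topology

Yang and Yau [YaYa] bounded $\Lambda(M)$ for orientable surfaces by means of holomorphic maps to the sphere. Bourguignon, Li and Yau [BoLiYa] used holomorphic maps to projective spaces. Ros [Ros1], [Ros2] and Karpukhin and Vinokurov [KaVi] improved the bounds by adding the tangent lines of a projective curve to the test functions. For nonorientable surfaces, Karpukhin's bound [Kar] gives $32\pi$ when $\chi=-1$, whereas Theorem 1 needs about $17\pi$.

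We build on these methods in two ways. We use the whole osculating flag, and we work over the quaternions, which makes the test functions descend from the orientable double cover. Quaternionic line bundles on real curves are classical [GrHa], and Step 3 below is a Plücker-type inequality in the spirit of [FLPP].

**Proposition 2:** *Let $M$ be a closed connected surface, orientable or not, and let $c\in C^1[0,1]$ be nonincreasing and nonconstant. Then*
$$
\Lambda(M)\le4\pi\;\frac{\int_0^1t\,(1-\chi t/2)\,c'(t)^2\,dt}{\int_0^1c^2\,dt-\big(\int_0^1c\,dt\big)^2}. \tag{3.1}
$$

*Remark.* The right side is the area-normalized Neumann Rayleigh quotient of a radial function on a geodesic disk of constant curvature and total curvature $2\pi\chi$. Here $t$ is the fraction of area enclosed by a concentric circle. The bound is sharp for the sphere, with $c=1-t$, and for the projective plane, with $c=(1-t)^2$.

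*Proof.* Fix a metric $g$ and an integer $m\ge2$. On $C^{2m}$ define the antilinear isometry
$$
j(a_1,b_1,\dots,a_m,b_m):=(\bar b_1,-\bar a_1,\dots,\bar b_m,-\bar a_m).
$$
Then $j^2=-1$, and $jv\perp v$ for every $v$. We call a $j$-invariant complex subspace *quaternionic*. Matrices carry the Hilbert–Schmidt norm.

Let $X$ be the orientation double cover of $M$. It is a compact Riemann surface, with two components if $M$ is orientable. Its deck transformation $\sigma$ is antiholomorphic, and its canonical bundle ${\cal K}$ has degree $-2\chi$.

*Step 1. A holomorphic curve.* A real vector bundle of rank three over a surface has a nowhere vanishing section. Applying this to three copies of the orientation line bundle gives a smooth map $F:X\to S^2$ with $F\circ\sigma=-F$. Identify $S^2$ with $CP^1$, on which $j$ induces the antipodal map. Let $L$ be the pullback under $F$ of the tautological bundle.

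On sections of $L$, the map $(J\psi)(p):=j\,\psi(\sigma p)$ is antilinear and satisfies $J^2=-1$. Extend it to $L$-valued $(0,1)$-forms by $J(\omega\otimes\psi):=\overline{\sigma^*\omega}\otimes J\psi$. If $D$ is any Cauchy–Riemann operator on $L$, then $\frac12(D+J^{-1}DJ)$ is one which commutes with $J$. We give $L$ the holomorphic structure it defines.

The map $J$ persists when $L$ is twisted by an integer multiple of a divisor $p+\sigma p$, and such twists change $\deg L$ by arbitrary even integers. Because $J^2=-1$, the dimension of $H^0(L)$ is always even. By the Riemann–Roch theorem,
$$
\dim H^0(L)\ge\deg L+\chi,
$$
with equality after a sufficiently large twist. Hence $\deg L\equiv\chi \pmod 2$, and we can arrange that $\deg L=2m-\chi$.

There are then $2m$ linearly independent holomorphic sections $\psi_1,J\psi_1,\dots,\psi_m,J\psi_m$. In a local trivialization they form a holomorphic $C^{2m}$-valued function $z$, with two properties:

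(i) $z(\sigma p)$ is a nonzero multiple of $jz(p)$.

(ii) No component of $X$ is mapped into a proper quaternionic subspace.

Property (i) follows from the definition of $J$. If (ii) failed, then by (i) all of $X$ would be mapped into that subspace, contradicting linear independence. Both properties are preserved when $z$ is composed with a surjective linear map commuting with $j$.

*Step 2. The osculating flag.* Let $w=w_1+iw_2$ be a local coordinate. For $1\le r\le m$ put
$$
F_r:=z\wedge z'\wedge\dots\wedge z^{(r-1)},\qquad Z_r:=F_r\wedge jF_r ,
$$
where $j$ acts on each factor. Where $Z_r\ne0$, let $Q_r$ be the orthogonal projection onto the span of the $2r$ factors of $Z_r$. Set $Q_0:=0$ and $y_r:=(I-Q_r)z^{(r)}$.

The projection $Q_r$ commutes with $j$ and does not depend on the coordinate or the trivialization. By (i), it is invariant under $\sigma$, so it is defined on $M$. Also $|Z_{r+1}|=|Z_r|\,|y_r|^2$.

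Differentiate the spanning vectors, and recall that $\partial_{w_k}Q_r$ commutes with $j$. The map $(I-Q_r)(\partial_{w_k}Q_r)$ annihilates the range of $Q_{r-1}$. It sends $y_{r-1}$ to $y_r$ if $k=1$, and to $iy_r$ if $k=2$. Consequently, in the flat metric $|dw|^2$,
$$
|\nabla Q_r|^2=8b_r^2,\qquad b_r:=\frac{|y_r|}{|y_{r-1}|}. \tag{3.2}
$$
The only nonzero blocks of $\partial_{w_k}Q_r$ are those between the ranges of $Q_r-Q_{r-1}$ and $Q_{r+1}-Q_r$. Thus the derivatives of different $Q_r$ are mutually orthogonal.

We claim that no $Z_r$ with $r\le m$ vanishes identically on a component of $X$. For $Z_1$ this follows from (ii). Suppose that $r<m$ and that $Z_{r+1}\equiv0$ on a component where $Z_r\not\equiv0$. By (3.2), $Q_r$ is then constant on an open set. By analyticity $z$ maps the whole component into its range, contradicting (ii). This proves the claim. Being real analytic, each $Z_r$ is therefore nonzero almost everywhere.

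*Step 3. The energy of the flag.* Fix $r<m$ and a point where $Z:=Z_r\neq0$. Put $y:=y_{r-1}$. Modulo the range of $Q_{r-1}$ we can write
$$
z^{(r)}\equiv\xi y+\eta\,jy+y_r,\qquad jz^{(r)}\equiv\bar\xi\,jy-\bar\eta\,y+jy_r .
$$
The factor $F_r$ is holomorphic and $jF_r$ is antiholomorphic. In each of them, differentiation affects only the last vector. It follows that
$$
\langle\partial Z,Z\rangle=\langle Z,\bar\partial Z\rangle=\xi|Z|^2,
$$
$$
|\partial Z|^2=|\bar\partial Z|^2=(|\xi|^2+b_r^2)|Z|^2,\qquad
\langle\partial\bar\partial Z,Z\rangle=(|\xi|^2+|\eta|^2)|Z|^2 .
$$
Therefore
$$
\partial\bar\partial\log|Z|^2=2(|\xi|^2+b_r^2)+2(|\xi|^2+|\eta|^2)-4|\xi|^2=2b_r^2+2|\eta|^2 .
$$
By (3.2) we conclude that
$$
\Delta\log|Z_r|\ge\tfrac12|\nabla Q_r|^2\qquad\text{where } Z_r\ne0 . \tag{3.3}
$$
The function $\log|Z_r|$ tends to $-\infty$ at the zeros of $Z_r$, so it is subharmonic throughout each chart. In particular these zeros form a set of capacity zero.

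Now $F_r$ is a vector of holomorphic sections of $L^r\otimes{\cal K}^{r(r-1)/2}$, a bundle of degree
$$
r(2m-\chi)-r(r-1)\chi=r(2m-r\chi).
$$
The quantity $|Z_r|$ transforms like $|\zeta|^2$, where $\zeta$ is a meromorphic section of this bundle, not identically zero on any component. Thus $\log(|Z_r|/|\zeta|^2)$ is a globally defined integrable function, and its distributional Laplacian has total mass zero. So the positive measure $\Delta\log|Z_r|$ has mass $4\pi r(2m-r\chi)$ on $X$.

Integrating (3.3) and passing from $X$ to $M$, we find
$$
\int_M|\nabla Q_r|^2\,dA\le4\pi\,r\,(2m-r\chi). \tag{3.4}
$$
Since $Q_r$ is bounded, and smooth off a set of capacity zero, it belongs to $H^1(M)$.

*Step 4. Balancing.* Put $c_r:=c(r/m)$ and $a_r:=c_r-c_{r+1}\ge0$. Take $m$ so large that $a_1,\dots,a_{m-1}$ are not all zero, and define
$$
\Phi:=\sum_{r=1}^{m-1}a_r\Big(Q_r-\frac rmI\Big).
$$
We claim that $\int_M\Phi\,dA=0$ after $z$ is replaced by $G^{1/2}z$, for a suitable positive matrix $G$ with $Gj=jG$ and $\det G=1$. As in [BoLiYa], we find $G$ by minimization. On the set of such matrices consider the continuous function
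$$
{\cal F}(G):=\sum_{r=1}^{m-1}\frac{a_r}{|M|}\int_M\log\frac{|G^{1/2}Z_r|}{|Z_r|}\,dA ,
$$
where $G^{1/2}$ acts on each factor of $Z_r$.

For a quaternionic subspace $U$ of complex dimension $2r$, let $Z_r^U$ be the component of $Z_r$ in $\bigwedge^{2r}U$. This is the vector $Z_r$ formed from the projection of $z$ onto $U$. By Step 2 it is nonzero almost everywhere. The subspaces $U$ form a compact set. So for $\epsilon:=1/(4m^3)$ there is a $\delta\in(0,1)$ such that, for all $r$ and $U$, the set where $|Z_r^U|\le\delta|Z_r|$ has area at most $\epsilon|M|$.

Let $\gamma_1\ge\dots\ge\gamma_m$ be the eigenvalues of $G$, each occurring twice. Let $U$ be a quaternionic subspace belonging to the first $r$ of them. Since $\gamma_1\cdots\gamma_m=1$, we have, for $r<m$,
$$
|G^{1/2}Z_r|\ge\gamma_1\cdots\gamma_r\,|Z_r^U|\ge\gamma_1^{1/m}|Z_r^U|,
\qquad
|G^{1/2}Z_r|\ge\gamma_m^r|Z_r|\ge\gamma_1^{-m^2}|Z_r| .
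$$
Use the second bound on the exceptional set and the first elsewhere. This gives
$$
{\cal F}(G)\ge\Big(\sum_ra_r\Big)\Big(\frac{\log\gamma_1}{2m}+\log\delta\Big).
$$
Hence ${\cal F}$ attains its minimum at some $G$.

After replacing $z$ by $G^{1/2}z$, the minimum is at the identity. Differentiating along $e^{tB}$ gives ${\rm tr}\big(B\int\Phi\,dA\big)=0$ for every traceless Hermitian $B$ commuting with $j$. The choice $B=\int\Phi\,dA$ proves the claim. Steps 2 and 3 apply equally to the new curve.

*Step 5. The Rayleigh principle.* Almost everywhere, $\Phi$ has the eigenvalues $c_r-\bar c$, $r=1,\dots,m$, each occurring twice, where $\bar c$ is the average of the $c_r$. Its entries have mean zero, so they are admissible test functions for $\mu(g)$. Summing over the entries, and using (3.4) and the orthogonality from Step 2, we get
$$
\mu(g)\,|M|\sum_{r=1}^m(c_r-\bar c)^2\le4\pi\sum_{r=1}^{m-1}(c_r-c_{r+1})^2\,r\Big(m-\frac{r\chi}{2}\Big).
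$$
Dividing by $m$ and letting $m\to\infty$ yields (3.1). ∎

The estimate used in Section II follows from one trial function.

**Corollary 3:** *If $\chi\le-1$, then*
$$
\frac{\Lambda(M)}{4\pi}\le\frac{15}{1504}\,(373+53|\chi|)<\frac{17}{4}+\frac58(|\chi|-1).
$$

*Proof.* Take $c=\frac12(1-t)^2+\frac34(1-t)^4$. Then
$$
\int_0^1t\,c'^2=\frac{373}{840},\qquad
\int_0^1t^2c'^2=\frac{53}{420},\qquad
\int_0^1c^2-\Big(\int_0^1c\Big)^2=\frac{123}{560}-\Big(\frac{19}{60}\Big)^2=\frac{188}{1575}.
$$
This gives the first inequality. The second holds because $6390/1504<17/4$ and $795/1504<5/8$. ∎

## IV. Spectral optimization at weak coupling

As $\tau$ decreases, the topological penalty $\tau\chi$ in (2.4) weakens. Eventually it no longer controls the genus.

**Theorem 4:** *a) Suppose that $\tau>1/8$. Then $\lambda_2|M|$ is bounded above on the class of all closed connected immersed surfaces. Moreover, only finitely many topological types admit an immersion with $\lambda_2>0$.*

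*b) Suppose that $\tau<1/8$. Then $\lambda_2|M|$ is unbounded above, even among orientable surfaces.*

*Remark.* On the line $\beta=0$, the three critical values $\tau=1$, $2\pi/\sqrt3-3$ and $1/8$ correspond to $\alpha=1$, $\alpha=0.771\dots$ and $\alpha=2/9$. On the line $\alpha=0$, the supremum is infinite for every $\beta<2$. So when the codimension is free, the coupling of Harrell and Loss cannot be lowered at all.

*Proof.* a) In Proposition 2 take $c=(t+\epsilon)^{-1/2}$, and put $\ell:=\log(1+1/\epsilon)$. Then
$$
\int_0^1t^2c'^2\le\frac{\ell}{4},\qquad \int_0^1c^2-\Big(\int_0^1c\Big)^2\ge\ell-4 .
$$
Fix $\epsilon$ so small that $\ell>4$ and $\theta:=\ell/(8(\ell-4))<\tau$. For all $\chi\le0$ we obtain $\Lambda(M)/4\pi\le C+\theta|\chi|$, with $C$ depending only on $\epsilon$.

The derivation of (2.4) used no assumption on $\tau$. So if $\lambda_2>0$ and $\chi\le0$, then
$$
0<\frac{\lambda_2|M|}{2\pi(2-s)}\le C-(\tau-\theta)|\chi| .
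$$
Both assertions follow, since the two surfaces with $\chi>0$ are covered by (2.1).

b) We use hyperbolic surfaces. They must be immersed with little mean curvature.

**Lemma 5:** *For every $\epsilon>0$ there is an $R$ with the following property. Every closed hyperbolic surface of injectivity radius greater than $R$ has a smooth isometric immersion into a Hilbert space for which $|h|^2$ is constant and at most $1/8+\epsilon$.*

*Proof of Lemma 5.* The number $1/4$ belongs to the spectrum of $-\Delta$ on radial functions in the hyperbolic plane. Hence there is a smooth, compactly supported radial function $k$ for which $\|\Delta k\|^2/\|\nabla k\|^2$ is as close to $1/4$ as we wish. Normalize it so that $\|\nabla k\|^2=2$, and let $R$ be the radius of its support.

On a surface of injectivity radius greater than $R$, define
$$
x(p):=k({\rm dist}(p,\cdot))\in L^2(M).
$$
By rotational symmetry, the induced metric is $\frac12\|\nabla k\|^2$ times the hyperbolic metric, so $x$ is isometric. Furthermore
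$$
|h|^2=\tfrac14\|\Delta x(p)\|^2=\tfrac14\|\Delta k\|^2 ,
$$
which is as close to $1/8$ as we wish. ∎

To finish the proof of b), we use two results on Weil–Petersson random hyperbolic surfaces, as the genus tends to infinity. The probability that $\mu\ge1/4-\epsilon$ tends to one [AnMo]. The probability that the injectivity radius exceeds $R$ has a positive limit [MiPe]. Hence there are closed orientable hyperbolic surfaces of arbitrarily large genus with both properties.

For the immersion of Lemma 5, the potential $q=s|h|^2+\alpha$ is constant. Therefore
$$
\lambda_2\ge\frac14-\epsilon-s\Big(\frac18+\epsilon\Big)-\alpha=(2-s)\Big(\frac18-\tau\Big)-(1+s)\epsilon .
$$
For small $\epsilon$ the right side is a positive constant, while $|M|=2\pi|\chi|$ tends to infinity.

Finally, compose $x$ with orthogonal projections of finite rank converging strongly to the identity. Since $M$ is compact, the composites converge to $x$ in $C^2$. They are eventually immersions into finite-dimensional spaces, and their areas and second eigenvalues converge to those of $x$. ∎

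*Remark.* We have not identified the maximizers for $1/8<\tau<5/8$, nor decided whether the supremum is finite at $\tau=1/8$. The nonround maximizers of Theorem 1 do not fit into $R^3$. For surfaces embedded in $R^3$, Theorem 1 b) shows that the sphere is the unique maximizer when $\tau\ge\pi/\sqrt3-1$, but the exact threshold within that smaller class remains open. The method is two-dimensional and says nothing about hypersurfaces of higher dimension.
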